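\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pair}{\operatorname{Pair}}
\newcommand{\ul}{\underline}

\title{A Short Proof of the van Est Isomorphism Theorem\\ on Geometric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

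\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lackman's van Est theorem for surjective submersions of smooth or holomorphic stacks. The coefficients are an arbitrary module, and we include the description of the image in the critical degree. We do this by embedding the coefficient sheaf in a product of skyscraper sheaves on the nerve. For such a product the theorem reduces to the acyclicity of a ball, and the general case follows from the long exact sequence. We then deduce the versions for Lie algebroids, LA-groupoids and truncated cohomology.
\end{abstract}

\section{Introduction}

\subsection{Some History and Motivation}

Van Est \cite{vanEst} showed that the cohomology of a Lie group agrees with that of its Lie algebra in a range of degrees determined by the connectivity of the group. Weinstein and Xu \cite{WX} extended his map to Lie groupoids, and Crainic \cite{Crainic} proved the corresponding isomorphism theorem. Lackman then replaced representations by modules and allowed holomorphic groupoids \cite{Modules}. The main theorem of his thesis replaces the inclusion $G^0\to G$ by a map of stacks:

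\begin{theorem}[{\cite[Part II, Chapter 6]{Thesis}}]\label{main}
Let $\mathcal{F}:\mathcal{H}\to\mathcal{G}$ be a surjective submersion of smooth or holomorphic stacks with $n$-connected fibers, $n\geq 0$. For every family of abelian groups $\mathcal{M}$ over $\mathcal{G}$, the van Est map to the foliated cohomology of $\mathcal{H}$,
\[
\mathcal{VE}:H^k(\mathcal{G},\mathcal{M})\to H^k(\mathcal{D}\to\mathcal{H},\mathcal{F}^*\mathcal{M})\,,
\]
is bijective for $k\leq n$ and injective for $k=n+1$. A class of degree $n+1$ lies in the image if and only if it vanishes on every leaf.
\end{theorem}

The difficulty is already present for manifolds. A submersion need not be locally trivial, so the cohomology of a fiber says little about the preimage of a neighborhood. There are two established ways of dealing with this:
\begin{enumerate}
\item Crainic and Lackman invoke an acyclicity criterion of Bernstein and Lunts \cite[1.9.4]{BL}. To reach stacks, \cite{Thesis} uses a simplicial extension of this criterion, the Leray spectral sequence, a double groupoid and its bar construction. It also uses Morita invariance of LA-groupoid cohomology, which for general modules is stated there as an expectation.
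\item Buchdahl \cite{Buchdahl} patches leafwise primitives along an exhaustion. Meinrenken \cite{Meinrenken} recently used this method to give a direct proof of Crainic's theorem on pullback Lie algebroids and of its holomorphic analogue. His argument uses fiberwise good covers, Poincar\'e duality, product neighborhoods and partitions of unity. It concerns submersions of Hausdorff manifolds and vector bundle coefficients, and does not address the image in degree $n+1$.
\end{enumerate}
For the van Est map at the level of cochains see \cite{LBM}, and for higher Lie groupoids see \cite{CdH}.

\subsection{Rough Idea of the Proof}

We change the coefficients so that there is nothing to patch. Let $f:Y\to X$ be a submersion, choose an abelian group $A_x$ for each $x\in X$, and let $\cI(U)=\prod_{x\in U}A_x$. Sections of $\cI$ satisfy no continuity condition, so different fibers do not interact, and a computation in one submersion chart gives
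\[
H^q(Y,f^{-1}\cI)=\prod_{x\in X}H^q(f^{-1}(x),A_x)\,.
\]
Every sheaf embeds in some $\cI$, so we can induct on the degree. The same two steps work directly on the nerve of a Lie groupoid if the product is indexed by simplices. The resulting proof of Theorem~\ref{main} uses none of the tools listed in 1 and 2.

Several of the ideas are borrowed. Products of skyscraper sheaves are Godement's \cite{Godement}. Reducing to direct images from points is the strategy of the acyclicity theorems in \'etale cohomology \cite[V]{Arcata}. Lemma~\ref{key} is an elementary instance of base change for submersions, for which see \cite{Volpe}. Discontinuous sections of a module are used in the appendix of \cite{Thesis}, together with the Bernstein--Lunts criterion, to treat degree $n+1$. Our observation is that, once placed on the nerve, these sheaves give the entire theorem.

\subsection{Structure of the Paper}

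Section~\ref{basics} fixes definitions and states the two standard facts that we quote. Section~\ref{ve} proves Theorem~\ref{main}. Section~\ref{app} derives the other forms of the theorem given in \cite{Thesis}, including the Main Theorem of its Part I.

\medskip
\noindent\textbf{Notation:} Manifolds and maps are either all smooth or all holomorphic, and manifolds need not be Hausdorff. Sheaves are sheaves of abelian groups. We write $\ul{A}$ for the constant sheaf on $A$, regarded as a discrete group.

\section{Basics of Sheaves and Fibers}\label{basics}

\subsection{Sheaves on Lie Groupoids}

Let $\Pair[p]$ be the pair groupoid of $[p]=\{0,\dots,p\}$. A $p$-simplex of a Lie groupoid $G\rightrightarrows G^0$, that is, a string of $p$ composable arrows, is the same as a homomorphism $\sigma:\Pair[p]\to G$. The $p$-simplices form a manifold $G^{(p)}$. Every map $\phi:[k]\to[p]$, monotone or not, induces a map $G_\phi:G^{(p)}\to G^{(k)}$, $\sigma\mapsto\sigma\phi$.

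\begin{definition}
A \emph{sheaf on $G$} consists of sheaves $\cS_p$ on $G^{(p)}$ together with morphisms $\phi^*:G_\phi^{-1}\cS_k\to\cS_p$ for all maps $\phi:[k]\to[p]$, compatible with identities and composition. Its cohomology $H^*(G,\cS)$ is that of the underlying simplicial sheaf. $\blacksquare$
\end{definition}

Kernels, cokernels and inverse images are formed level by level. In particular, inverse image along a homomorphism is exact.

\begin{exmp}
A \emph{$G$-module} is a family of abelian Lie groups $M\to G^0$ on which $G$ acts by homomorphisms. We write $\fm$ for its bundle of Lie algebras. The arrows of a simplex $\sigma$ identify $M_{\sigma(0)},\dots,M_{\sigma(p)}$ with a single group $M_\sigma$, and $M_{\sigma\phi}=M_\sigma$. The smooth (or holomorphic) sections of these families over the $G^{(p)}$ form a sheaf $\cO(M)$ on $G$. By definition, $H^*(G,M)=H^*(G,\cO(M))$.
\end{exmp}

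We use the following standard facts.
\begin{enumerate}
\item[(a)] If $\cS\to\cJ^\bullet$ is a resolution that is flabby on each level, then $H^*(G,\cS)$ is the cohomology of the total complex of $\Gamma(G^{(k)},\cJ^q_k)$; see \cite[5.2]{Deligne}. The Godement resolution $\mathbb{G}^\bullet(\cS)$ is one such. It is exact in $\cS$ and functorial in the pair (space, sheaf), which gives pullback maps and natural long exact sequences. The same applies to complexes of sheaves in nonnegative degrees.
\item[(b)] For a Lie groupoid $K$, the group $H^*(K,\ul{A})$ is the singular cohomology of the classifying space of $K$, and Morita maps induce isomorphisms on it. See \cite{Behrend,BX}, and \cite{Petersen} for the comparison with singular cohomology without paracompactness.
\end{enumerate}
A Lie groupoid $K$ is \emph{$n$-connected} if its classifying space is. In that case, for every abelian group $A$,
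\begin{equation}\label{conn}
H^0(K,\ul{A})=A\,,\qquad H^q(K,\ul{A})=0\quad\text{for }1\leq q\leq n\,.
\end{equation}

\subsection{Surjective Submersions and Their Fibers}

\begin{definition}
A homomorphism $f:H\to G$ is a \emph{surjective submersion} if $H^0\to G^0$ and $(f,s):H^{(1)}\to G^{(1)}\times_{G^0}H^0$ are surjective submersions. By inversion, one may equally use $(f,t)$. A map of stacks is a surjective submersion if it is presented by such an $f$.

The \emph{fiber} of a homomorphism $f$ over $x\in G^0$ has as objects the pairs $(y,g)$ with $y\in H^0$ and $g:x\to f(y)$. Its arrows $(y,g)\to(y',g')$ are the arrows $h:y\to y'$ with $f(h)g=g'$. It presents the fiber of the corresponding map of stacks. $\blacksquare$
\end{definition}

Let $f$ be a surjective submersion. Describing a $k$-simplex by $k$ arrows with a common source, we see that $H^{(k)}\to G^{(k)}\times_{G^0}H^0$ is a submersion. Hence so is $f:H^{(k)}\to G^{(k)}$. It follows that $H^{(k)}$ has a basis of \emph{boxes}: open sets $V\cong U\times B$ on which $f$ is the projection, where $U\subset G^{(k)}$ is open and $B$ is an open ball.

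For $\sigma\in G^{(p)}$, let $F_\sigma$ be the strict fiber product of $f:H\to G$ and $\sigma:\Pair[p]\to G$, with projection $j_\sigma:F_\sigma\to H$. Its nerve is
\begin{equation}\label{nerve}
F_\sigma^{(k)}=\coprod_{\phi:[k]\to[p]}f^{-1}(\sigma\phi)\,.
\end{equation}
For an object $x$, the groupoid $F_x$ is the kernel of $f$ over $x$. These kernels are the \emph{leaves} of the foliation defined by $f$.

\begin{proposition}\label{morita}
Let $x=\sigma(0)$. The inclusions of $F_x$ into $F_\sigma$ and into the fiber of $f$ over $x$ are Morita maps. In particular, if the fibers of $f$ are $n$-connected, then every $F_\sigma$ satisfies \eqref{conn}.
\end{proposition}

\begin{proof}
In both cases $F_x$ is a full subgroupoid, and an object of the larger groupoid determines a point $y\in H^0$ and an arrow $g:x\to f(y)$. The arrows to this object from objects of $F_x$ are the $h\in H^{(1)}$ with $(f(h),t(h))=(g,y)$. So the target map on arrows starting in $F_x$ is a base change of $(f,t)$, and is therefore a surjective submersion. The last statement follows from (b).
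\end{proof}

\section{The van Est Map}\label{ve}

Throughout this section, $f:H\to G$ is a surjective submersion and $M$ is a $G$-module.

\subsection{Definition of the Map}

Let $D=\ker df$. The forms along the fibers of the maps $H^{(k)}\to G^{(k)}$ give a complex of sheaves on $H$,
\[
\Omega_f^\bullet(M):\qquad \cO(f^*M)\xrightarrow{\mathrm{dlog}}\Omega^1_f(f^*\fm)\xrightarrow{d}\Omega^2_f(f^*\fm)\xrightarrow{d}\cdots\,.
\]
Its cohomology is the \emph{foliated cohomology} $H^*(D\to H,f^*M)$. This complex resolves $f^{-1}\cO(M)$. Indeed, on a box the kernel of $\mathrm{dlog}$ consists of the sections that are constant along $B$. Exactness in positive degrees follows from the Poincar\'e lemma with parameters and the identity $\mathrm{dlog}\circ\exp=d$.

\begin{definition}[\cite{Thesis}]
The \emph{van Est map} is
\[
VE:H^*(G,M)\xrightarrow{f^{-1}}H^*(H,f^{-1}\cO(M))\cong H^*(D\to H,f^*M)\,.
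\]
For stacks, one presents $\mathcal{F}$ by a surjective submersion $f$ and $\mathcal{M}$ by a module $M$, and takes this map. $\blacksquare$
\end{definition}

Restricting forms to a leaf $F_x$ maps $\Omega_f^\bullet(M)$ to the corresponding resolution of $\ul{M_x}$. A foliated class $\alpha$ therefore has a restriction $\alpha|_{F_x}\in H^*(F_x,\ul{M_x})$. In terms of the resolved sheaves, this restriction is induced by the map $j_x^{-1}f^{-1}\cO(M)\to\ul{M_x}$ that sends a germ to its value.

\subsection{The Isomorphism Theorem}

We need one definition and two lemmas.

\begin{definition}
Let $A=(A_\sigma)$ be any collection of abelian groups, indexed by the simplices of $G$ of all dimensions. Define a sheaf $\cI_A$ on $G$ by
\[
\cI_A(U)=\prod_{(\sigma,\phi)\,:\ \sigma\phi\in U}A_\sigma\qquad\text{for }U\subset G^{(k)}\text{ open}\,,
\]
where $\phi$ runs over all maps $[k]\to[\dim\sigma]$. The structure maps are $(\psi^*a)(\sigma,\phi)=a(\sigma,\phi\psi)$. $\blacksquare$
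\end{definition}

\begin{lemma}\label{embed}
Every sheaf $\cS$ on $G$ embeds in some $\cI_A$. For $\cS=\cO(M)$ one can take $A_\sigma=M_\sigma$.
\end{lemma}

\begin{proof}
Let $A_\sigma$ be the stalk of $\cS$ at $\sigma$. Send a section $u$ to the family whose $(\sigma,\phi)$-component is the germ of $\phi^*u$ at $\sigma$. This commutes with the structure maps, and the components with $\phi=\mathrm{id}$ determine $u$. For $\cO(M)$, use the value of $\phi^*u$ at $\sigma$ in place of its germ.
\end{proof}

A section $a\in\cI_A(U)$ defines a locally constant function on $j_\sigma^{-1}f^{-1}(U)$, equal to $a(\sigma,\phi)$ on the summand $f^{-1}(\sigma\phi)$ of \eqref{nerve}. This gives morphisms of sheaves on $H$,
\begin{equation}\label{ev}
f^{-1}\cI_A\to j_{\sigma*}\ul{A_\sigma}\,.
\end{equation}

\begin{lemma}\label{key}
For every $q$, the morphisms \eqref{ev} induce an isomorphism
\[
H^q(H,f^{-1}\cI_A)\cong\prod_\sigma H^q(F_\sigma,\ul{A_\sigma})\,.
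\]
\end{lemma}

\begin{proof}
Put $\cJ^\bullet=\prod_\sigma j_{\sigma*}\mathbb{G}^\bullet(\ul{A_\sigma})$. Direct images and products preserve flabbiness, so these sheaves are flabby on each level. We claim that \eqref{ev} makes $\cJ^\bullet$ a resolution of $f^{-1}\cI_A$.

Let $V\cong U\times B$ be a box in $H^{(k)}$. By \eqref{nerve}, $j_\sigma^{-1}(V)$ is a disjoint union of copies of $B$, one for each $\phi$ with $\sigma\phi\in U$. A ball has the cohomology of a point, and products of abelian groups are exact. Hence
\[
0\to\cI_A(U)\to\cJ^0(V)\to\cJ^1(V)\to\cdots
\]
is exact. As $V$ runs over the boxes containing a point $\eta$, the sets $U$ run over a neighborhood basis of $f(\eta)$. Taking the direct limit gives exactness on the stalks at $\eta$, which proves the claim.

The total complex of global sections of $\cJ^\bullet$ is the product over $\sigma$ of the total complexes of $\Gamma(F_\sigma^{(k)},\mathbb{G}^q(\ul{A_\sigma}))$. The lemma now follows from (a).
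\end{proof}

\begin{proposition}\label{groupoids}
Suppose that the fibers of $f$ are $n$-connected. Then for every sheaf $\cS$ on $G$, the map
\begin{equation}\label{pull}
f^{-1}:H^k(G,\cS)\to H^k(H,f^{-1}\cS)
\end{equation}
is bijective for $k\leq n$ and injective for $k=n+1$. For $\cS=\cO(M)$, its image in degree $n+1$ consists of the classes $\alpha$ with $\alpha|_{F_x}=0$ for all $x\in G^0$.
\end{proposition}

\begin{proof}
First apply Lemma~\ref{key} to the identity of $G$. There $F_\sigma=\Pair[p]$ is Morita equivalent to a point, so $H^0(G,\cI_A)=\prod_\sigma A_\sigma$ and $H^q(G,\cI_A)=0$ for $q>0$. Next apply it to $f$. By Proposition~\ref{morita},
\begin{equation}\label{vanish}
H^q(H,f^{-1}\cI_A)=0\qquad\text{for }1\leq q\leq n\,,
\end{equation}
and in degree $0$ the map $f^{-1}$ is the product of the isomorphisms $A_\sigma\to H^0(F_\sigma,\ul{A_\sigma})$. Thus \eqref{pull} is bijective for $\cS=\cI_A$ and $k\leq n$.

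We now induct on $k$, for all $\cS$ at once. Choose an embedding $\cS\to\cI_A$, with cokernel $\cQ$. Embedding $\cQ$ in turn gives an exact sequence $0\to\cS\to\cI_A\to\cI_{A'}$. Since $H^0$ is left exact, this settles the case $k=0$. For $1\leq k\leq n+1$ we have a commutative diagram with exact rows:
\[
\begin{tikzcd}[column sep=small]
H^{k-1}(G,\cI_A)\arrow[r]\arrow[d,"\cong"] & H^{k-1}(G,\cQ)\arrow[r]\arrow[d,"\cong"] & H^k(G,\cS)\arrow[r]\arrow[d] & 0\arrow[d]\\
H^{k-1}(H,f^{-1}\cI_A)\arrow[r] & H^{k-1}(H,f^{-1}\cQ)\arrow[r] & H^k(H,f^{-1}\cS)\arrow[r] & H^k(H,f^{-1}\cI_A)
\end{tikzcd}
\]
The first two vertical maps are bijective by induction. Therefore
\begin{equation}\label{exact}
0\to H^k(G,\cS)\to H^k(H,f^{-1}\cS)\to H^k(H,f^{-1}\cI_A)
\end{equation}
is exact. This gives injectivity, and for $k\leq n$ it gives bijectivity by \eqref{vanish}.

Finally, take $k=n+1$, $\cS=\cO(M)$ and $A_\sigma=M_\sigma$. By \eqref{exact} and Lemma~\ref{key}, a class $\alpha$ lies in the image if and only if all of its components $\alpha_\sigma\in H^{n+1}(F_\sigma,\ul{M_\sigma})$ vanish. The class $\alpha_\sigma$ is obtained by pulling back to $F_\sigma$ and sending germs to their values. So, with $x=\sigma(0)$, its restriction along the Morita map $F_x\to F_\sigma$ is $\alpha|_{F_x}$. By (b), $\alpha_\sigma=0$ if and only if $\alpha|_{F_x}=0$.
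\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In any presentation $(f,M)$ used to define it, $\mathcal{VE}$ is the map \eqref{pull} for $\cS=\cO(M)$, followed by an isomorphism. Apply Proposition~\ref{groupoids}.
\end{proof}

\begin{remark}
Connectivity was used only through \eqref{conn}, so it is enough that the fibers have the integral homology of a point through degree $n$. If $M$ is a representation, all the sheaves in the proof can be taken to be sheaves of real vector spaces, and real homology is enough. For a submersion of smooth Hausdorff manifolds and $M=G^0\times\mathbb{R}$, this recovers the vanishing of leafwise cohomology in \cite[Proposition 2.2]{Meinrenken}.
\end{remark}

\section{Lie Algebroids, LA-Groupoids and Truncated Cohomology}\label{app}

To obtain the remaining forms of the theorem, we identify foliated cohomology with the cohomology of right-invariant forms.

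\subsection{The LA-Groupoid of a Homomorphism}

Let $f:H\to G$ be a homomorphism such that
\[
P=\{(y,g)\in H^0\times G^{(1)}:f(y)=t(g)\}\to G^0\,,\qquad (y,g)\mapsto s(g)\,,
\]
is a surjective submersion. This holds, for example, if $H^0\to G^0$ is a surjective submersion. We recall two constructions from \cite[Part II, Chapters 3 and 5]{Thesis}.

The \emph{fibration replacement} $E$ has objects $P$, and its arrows $(y,g)\to(y',g')$ are all the arrows $h:y\to y'$ of $H$. Define $\kappa:E\to G$ by $\kappa(h)=g'^{-1}f(h)g$. Since $(\kappa,s)$ is a base change of $s:H^{(1)}\to H^0$, the homomorphism $\kappa$ is a surjective submersion. Its leaves are exactly the fibers of $f$. A $k$-simplex of $E$ is a tuple
\[
z=(\eta;g_0,\dots,g_k)\,,\qquad \eta\in H^{(k)}\,,\quad t(g_i)=f(\eta(i))\,.
\]
The projection $\rho:E\to H$, $\rho(z)=\eta$, has the section $\iota(\eta)=(\eta;1,\dots,1)$.

The \emph{LA-groupoid} $f^!\fg\to H$ has nerve $L=\iota^*\ker d\kappa$. Explicitly,
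\[
L_\eta=T_\eta H^{(k)}\times_{TG^0}\fg_{f(\eta(0))}\,,\qquad \fg=\ker ds|_{G^0}\,.
\]
Right translation by $(g_0^{-1},\dots,g_k^{-1})$ carries the fiber of $E^{(k)}\to G^{(k)}$ through $z$ onto the fiber through $\iota(\eta)$. The action of the $g_i$ identifies $M_{\kappa(z)}$ with $M_{f(\eta)}$. Both identifications commute with all maps $\phi$, so
\[
\Omega^j_\kappa(M)=\cO(\rho^*W^j)\,,\qquad\text{where } W^0=f^*M\,,\quad W^j=\Lambda^jL^*\otimes f^*\fm\ \ (j>0)\,.
\]
The right-invariant forms are the sections pulled back by $\rho$. They form the Chevalley--Eilenberg complex $\cO(W^\bullet)$ of sheaves on $H$, whose cohomology is $H^*(f^!\fg\to H,f^*M)$.

The next lemma uses the standard simplicial homotopy; compare \cite{Crainic,LBM}.

\begin{lemma}\label{invariant}
The map $\rho^*:H^*(f^!\fg\to H,f^*M)\to H^*(E,\Omega_\kappa^\bullet(M))$ is an isomorphism.
\end{lemma}

\begin{proof}
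Filter by form degree; the filtration is finite in each total degree. It then suffices to show that $\rho^*:H^*(H,\cO(W))\to H^*(E,\cO(\rho^*W))$ is bijective for each $W=W^j$. We have $\iota^*\rho^*=\mathrm{id}$.

For $0\leq i\leq k$, let $\pi_i:[k+1]\to[k]$ be the monotone surjection that repeats $i$, and put
\[
h_i(\eta;g_0,\dots,g_k)=(\eta\pi_i;\underbrace{1,\dots,1}_{i+1},g_i,\dots,g_k)\,.
\]
Sections of $\rho^*W$ pull back along $h_i$ by means of the structure maps $\pi_i^*:W_{\eta\pi_i}\to W_\eta$. Deleting a vertex gives the identities
\begin{gather*}
d_0h_0=\mathrm{id}\,,\qquad d_{k+1}h_k=\iota\rho\,,\qquad d_{i+1}h_i=d_{i+1}h_{i+1}\,,\\
d_lh_i=h_{i-1}d_l\quad(l<i)\,,\qquad d_lh_i=h_id_{l-1}\quad(l>i+1)\,.
\end{gather*}
The two sides of each identity act on $\eta$ and on $W$ through the same map of finite sets. So these are identities of maps of pairs (space, sheaf), and they pass to the Godement resolutions. Hence $h=\sum_i(-1)^ih_i^*$ commutes with the Godement differential and satisfies $\delta h+h\delta=\mathrm{id}-\rho^*\iota^*$, where $\delta=\sum_l(-1)^ld_l^*$. Thus $\rho^*\iota^*$ is the identity on cohomology.
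\end{proof}

\begin{theorem}\label{LA}
If the fibers of $f$ are $n$-connected, then
\[
VE=(\rho^*)^{-1}\kappa^*:H^k(G,M)\to H^k(f^!\fg\to H,f^*M)
\]
is bijective for $k\leq n$ and injective for $k=n+1$. Its image in degree $n+1$ consists of the classes $\alpha$ whose right translate $\rho^*\alpha$ vanishes on every fiber of $f$.
\end{theorem}

\begin{proof}
The leaves of $\kappa$ are $n$-connected. Apply Proposition~\ref{groupoids} to $\kappa$, and then Lemma~\ref{invariant}.
\end{proof}

\subsection{Lie Algebroids and Truncated Cohomology}

Now let $f$ be the inclusion $G^0\to G$. Its fibers are the source fibers of $G$. On every level, $\cO(W^\bullet)$ is the complex
\[
\cO(M)\to\cO(\fg^*\otimes\fm)\to\cO(\Lambda^2\fg^*\otimes\fm)\to\cdots
\]
on $G^0$, and all structure maps are identities. So its cohomology is $H^*(\fg,M)$, and $VE$ is the map of \cite{Modules} and \cite[Part I, Chapter 3]{Thesis}. As there, we write $t_x^*\alpha\in H^*(s^{-1}(x),\ul{M_x})$ for the restriction of $\rho^*\alpha$ to $s^{-1}(x)$.

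Let $C(G)$, $C(E)$, $C(\fg)$ and $C(G^0)$ be the total Godement complexes that compute $H^*(G,M)$, $H^*(E,\Omega^\bullet_\kappa(M))$, $H^*(\fg,M)$ and $H^*(G^0,\cO(M))$. Keeping only the part of simplicial degree and form degree zero, and restricting it to the units, gives a commutative diagram
\[
\begin{tikzcd}
C(G)\arrow[r,"\kappa^*"]\arrow[dr] & C(E)\arrow[d] & C(\fg)\arrow[l,"\rho^*"']\arrow[dl]\\
& C(G^0) &
\end{tikzcd}
\]
The two outer maps to $C(G^0)$ are surjective, hence so is the middle one. The \emph{truncated cohomologies} $H_0^k(G,M)$ and $H_0^k(\fg,M)$ are the cohomologies in degree $k+1$ of the two outer kernels. The middle kernel imposes the normalization along the units used in \cite{Modules}. By the five lemma, $\rho^*$ is a quasi-isomorphism on kernels, and the \emph{truncated van Est map} $VE_0$ is the map $(\rho^*)^{-1}\kappa^*$ on their cohomology.

\begin{theorem}
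Let $G$ be source $n$-connected, and let $Z=\ker(\exp:\fm\to M)$.
\begin{enumerate}
\item $VE:H^k(G,M)\to H^k(\fg,M)$ is bijective for $k\leq n$ and injective for $k=n+1$. Its image in degree $n+1$ consists of the classes $\alpha$ with $t_x^*\alpha=0$ for all $x\in G^0$.
\item $VE_0:H_0^k(G,M)\to H_0^k(\fg,M)$ is bijective for $k\leq n-1$ and injective for $k=n$. Its image in degree $n$ consists of the classes whose image $\alpha\in H^{n+1}(\fg,M)$ satisfies $t_x^*\alpha=0$ for all $x\in G^0$.
\item Let $\omega$ be a closed $\fm$-valued $(n+1)$-form on $\fg$. Then $[\omega]\in H_0^n(\fg,M)$ lies in the image of $VE_0$ if and only if the periods of its right translate over all $(n+1)$-spheres in the source fibers lie in $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is a case of Theorem~\ref{LA}.

For part 2, write $R^k=H^k(G^0,\cO(M))$. The diagram above gives a commutative diagram with exact rows:
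\[
\begin{tikzcd}[column sep=small]
H^k(G,M)\arrow[r]\arrow[d,"VE"] & R^k\arrow[r]\arrow[d,equal] & H^k_0(G,M)\arrow[r]\arrow[d,"VE_0"] & H^{k+1}(G,M)\arrow[r]\arrow[d,"VE"] & R^{k+1}\arrow[d,equal]\\
H^k(\fg,M)\arrow[r] & R^k\arrow[r] & H^k_0(\fg,M)\arrow[r] & H^{k+1}(\fg,M)\arrow[r] & R^{k+1}
\end{tikzcd}
\]
For $k\leq n$ the first vertical map is surjective and the fourth is injective, so $VE_0$ is injective. Suppose that $\alpha_0\in H_0^k(\fg,M)$ maps to a class $VE(\beta)$. Then $\beta$ maps to zero in $R^{k+1}$, so it lifts to some $\beta_0\in H^k_0(G,M)$. The difference $\alpha_0-VE_0(\beta_0)$ comes from $R^k$, and hence lies in the image of $VE_0$. Thus $\alpha_0$ is in the image of $VE_0$ exactly when its image in $H^{k+1}(\fg,M)$ is in the image of $VE$. Now apply part 1.

For part 3, put $F=s^{-1}(x)$. The map $(\exp,\mathrm{id},\mathrm{id},\dots)$ sends the de Rham resolution of $\ul{\fm_x}$ to the resolution of $\ul{M_x}$. So $t_x^*[\omega]$ is the image under $\exp$ of the de Rham class of the translated form. Since $F$ is $n$-connected, universal coefficients give
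\[
H^{n+1}(F,\ul{M_x})=\operatorname{Hom}(H_{n+1}(F,\mathbb{Z}),M_x)\,,
\]
and by the Hurewicz theorem $H_{n+1}(F,\mathbb{Z})$ is generated by spheres. Therefore $t_x^*[\omega]=0$ if and only if $\exp$ kills all the spherical periods. Now apply part 2.
\end{proof}

\end{document}
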